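\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\al{\alpha} \def\be{\beta} \def\ep{\varepsilon}
\def\cV{\mathcal{V}} \def\cG{\mathcal{G}} \def\cA{\mathcal{A}}
\DeclareMathOperator{\wt}{wt}
\def\vn{\vspace{1ex}\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Lucas sequences with a square term of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}
To a pair of coprime non-zero integers $P,Q$ one attaches the Lucas sequence
\begin{equation}\label{Lucas}
U_n=U_n(P,Q)=\frac{\al^n-\be^n}{\al-\be},\qquad \al+\be=P,\quad \al\be=Q,\quad |\al|\ge|\be| .
\end{equation}
We exclude the degenerate pairs $(\pm1,1)$ and $(\pm2,1)$, put $D=P^2-4Q$ and $h=\log|\al|$, and write $\Box$ for any non-zero rational square. The problem is to find all $n,P,Q$ with $U_n(P,Q)=\Box$.

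Cohn~\cite{Co} solved it for the Fibonacci sequence. Peth\H{o}~\cite{Pe} and Shorey and Stewart~\cite{SS} bounded $n$ effectively in terms of $P$ and $Q$. Complete answers are known for some families with one parameter, notably $Q=\pm1$ (see \cite{MP,CV,NP}). For $D>0$, Jacobi symbols give answers in certain classes of $(P,Q)$ modulo $4$; see Ribenboim and McDaniel~\cite{RM1,RM2} and Granville~\cite{Gr}.

Bremner and Tzanakis~\cite{BT1,BT2,BT3} instead fixed the index. They parametrized the solutions for $n\le7$, proved finiteness for each $n\ge8$, and showed that the only solutions with $8\le n\le12$ are
\begin{equation}\label{sporadic}
U_8(1,-4)=21^2,\qquad U_8(4,-17)=620^2,\qquad U_{12}(1,-1)=12^2 .
\end{equation}
No solution with $n>12$ is known, and it is natural to expect that there is none.

\vn
Here $n$, $P$ and $Q$ all vary, and no congruence is imposed on $P$ or $Q$. Our first result confirms the expectation throughout an explicit region of the $(P,Q)$-plane.

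\begin{theorem}\label{Th1}
If $|P|\ge 610\,Q^2$, then $U_n(P,Q)\neq\Box$ for every $n\notin\{1,2,4,6\}$.
\end{theorem}

The reason is that a square term forces $Q$ to have a factor of about the size of $\al$. Call a positive divisor $Q_1$ of $Q$ \emph{unitary} if it is coprime to $Q/Q_1$.

\begin{theorem}\label{Th2}
Let $U_n(P,Q)=\Box$ be a solution with $n\notin\{1,2,4,6\}$ which is not listed in \eqref{sporadic}. Suppose that $n$ is odd or that $D>0$. Then $Q$ has a unitary divisor $Q_1$ with
\[
|\log Q_1-h|\le\min\left\{\tfrac12h+11,\ 10\,h^{5/6}\right\}.
\]
\end{theorem}

The bound does not involve $n$, so it excludes all these indices at once.

\begin{corollary}\label{Cor}
\begin{itemize}
\item[(i)] Let $0<\ep\le1$. If $|P|\ge|Q|^{1+\ep}$ and $\log|P|\ge(23/\ep)^6$, then $U_n\ne\Box$ for every $n\notin\{1,2,4,6\}$.
\item[(ii)] If $D<0$ and $Q>10^{20}$ is a prime power, then $U_n\neq\Box$ for every odd $n\ge3$.
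\item[(iii)] Among the Lucas sequences with $|\al|\le X$, the proportion having $U_n=\Box$ for some $n\ge2$ tends to $0$ as $X\to\infty$.
\end{itemize}
\end{corollary}

Since $U_3(P,2P-1)=(P-1)^2$, the exponent $1+\ep$ in (i) cannot be replaced by one smaller than $1$.

The method also applies to the equation $U_n=c\,\Box$ of \cite{BT3}, uniformly in $c$. For a prime $q\mid Q$ let $M_q$ be the largest power of $q$ dividing $Q$, and put $M_\infty=|\al/\be|$. Let $\Sigma$ consist of $\infty$ and the $\omega$ prime divisors of $Q$. Then
\begin{equation}\label{mass}
\sum_{q\in\Sigma}\log M_q=2h .
\end{equation}

\begin{theorem}\label{Th3}
Suppose that, for some $c$, the equation $U_n(P,Q)=c\,\Box$ holds for $k\ge1$ distinct positive indices of the same parity. Then
\[
\log M_q\le \frac{2h}{k}+20\,h^{5/6}\qquad\text{for every } q\in\Sigma .
\]
In particular, $k\le\omega+1$ if $h>(10(\omega+1)(\omega+2))^6$. Also, if $\ep>0$, $|\be|\le|\al|^{1-\ep}$ and $h\ge(40/\ep)^6$, then $k\le4/\ep$.
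\end{theorem}

These theorems do not prove that the list \eqref{sporadic} is complete for $n\ge8$. Theorem~\ref{Th2} says nothing when $Q$ does have a unitary divisor close to $|\al|$, and it omits even $n$ when $D<0$.

The $abc$ inequality, together with the finiteness for fixed $n$, implies that there are only finitely many solutions with $n\ge8$. The recent preprint \cite{X} quotes an effective form of this inequality as a theorem, with an enormous constant. We have not seen its proof and do not use it. It would give part (iii) of the Corollary, and statements valid outside a finite set, but no information on the solutions below its bound. Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} have no such exceptional set.

\vn
The proofs attach to a square term a sign at each $q\in\Sigma$, and show that each sign carries about half of the sum \eqref{mass}. For fixed indices this is a case of the decomposition theorem of Sprind\v{z}uk~\cite{Sp} and Bombieri~\cite{Bo2}, in which the error term depends on the curve. The new point is an estimate that is uniform over a family of curves of unbounded genus. Section~\ref{pade} obtains a first estimate from Pad\'e approximants, following Beukers~\cite{Be} and Bauer and Bennett~\cite{BB}; Chen and Voutier~\cite{CV} used the hypergeometric method for $Q=-1$. Section~\ref{twovar} reaches the proportion one half with a function of two variables, in the spirit of the Thue--Siegel principle~\cite{Bo1}.

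\section{The Diophantine equations}\label{eqns}
\subsection{The case of even index}\label{even}
Put $V_i=\al^i+\be^i$. We use the standard relations
\[
U_i\equiv P^{i-1}\pmod Q,\qquad U_{2i}=U_iV_i,\qquad V_i^2-DU_i^2=4Q^i\qquad(i\ge1).
\]
They show that no odd prime divides both $U_m$ and $U_{2^em}/U_m$. Therefore
\begin{equation}\label{delta}
U_{2^em}=\Box\quad\Longrightarrow\quad U_m=\delta\,\Box\ \text{ for some }\delta\in\{\pm1,\pm2\}.
\end{equation}

\begin{lemma}\label{odd}
Under the hypotheses of Theorem~\ref{Th2}, there is an odd $m\ge3$ with $U_m=\Box$.
\end{lemma}

\begin{proof}
We may assume that $n$ is even and $D>0$. Two published results are needed.
\begin{itemize}
\item If $P,Q$ are odd and $D>0$, then $U_n=\Box$ implies that $n\in\{1,2,3,6\}$ or $(n,P,Q)=(12,1,-1)$; see \cite{RM1} and \cite[Theorem 2]{BT1}.
\item If $n\ge8$ is a power of $2$, the only solutions of $U_n=\Box$ are the first two in \eqref{sporadic}; see \cite[Theorem 4.2]{BT3}.
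\end{itemize}
So one of $P,Q$ is even, and the odd part $m$ of $n$ is at least $3$. The recurrence modulo $2$ shows that $U_m$ is odd, and $U_m>0$ because $\al,\be$ are real and $m$ is odd. Hence $\delta=1$ in \eqref{delta}.
\end{proof}

\subsection{The curve $w^2=(1-t^m)(1-t^n)$}\label{curve}
Let $K$ be a number field. At a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. The height of $t\in K^*$ is
\[
h(t)=\sum_v d_v\log\max(1,|t|_v)=\sum_v d_v\log\max(1,|t|_v^{-1}).
\]
Let $1\le m<n$, and let $t,w\in K$ satisfy $h(t)>0$ and
\begin{equation}\label{C}
w^2=(1-t^m)(1-t^n).
\end{equation}
Let $\cV$ be the set of places with $|t|_v<1$, except that for $v$ above $2$ or $\infty$ we require $|t|_v\le1/16$.

For $s\in\frac12\Z$ the numbers $4^j\binom sj$ are integers. So the binomial series for $(1-t^m)^{1/2}$ and $(1-t^n)^{1/2}$ converge at each $v\in\cV$, and their product is $\sigma_vw$ with $\sigma_v=\pm1$. Split $\cV$ into $\cV_+$ and $\cV_-$ according to this sign, and put
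\[
h_\pm=\sum_{v\in\cV_\pm}d_v\log|t|_v^{-1}.
\]
Replacing $w$ by $-w$ interchanges $h_+$ and $h_-$. Since $2\log16<5.6$,
\begin{equation}\label{total}
h(t)-5.6\le h_++h_-\le h(t).
\end{equation}
The two parts of the next proposition are proved in Sections~\ref{pade} and~\ref{twovar}.

\begin{proposition}\label{key}
\begin{itemize}
\item[(i)] If $m=1$ and $n$ is odd, then $h_\pm\le\frac34h(t)+2.7$.
\item[(ii)] For all $m<n$, we have $|h_+-h_-|\le9.5\,h(t)^{5/6}$.
\end{itemize}
\end{proposition}

\subsection{The signs attached to a solution}\label{signs}
Return to the Lucas sequence. Suppose that $m<n$ have the same parity and that $U_mU_n=\Box$. Choose $x\in\Q$ with
\begin{equation}\label{x}
x^2=\frac{U_n}{P^{\,n-m}\,U_m}.
\end{equation}
For each prime $q\mid Q$ we have $x^2\equiv1\pmod q$. Define $s_q(x)=\pm1$ by $x\equiv s_q(x)$ modulo $q$ if $q$ is odd, and modulo $4$ if $q=2$. Let $s_\infty(x)$ be the sign of $x$. These signs are multiplicative in $x$. Put
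\[
S(x)=\sum_{q\in\Sigma}s_q(x)\log M_q .
\]

\begin{lemma}\label{balance}
We have $|S(x)|\le20\,h^{5/6}$. If $m=1$, then also $|S(x)|\le h+22$.
\end{lemma}

\begin{proof}
Take $K=\Q(\al)$, and let $t$ be either $\be/\al$ or $\al/\be$. As $\al$ and $\be$ are coprime algebraic integers, $h(t)=h>0$. By \eqref{Lucas} and \eqref{x}, equation \eqref{C} holds with
\[
w=x\,(1+t)^{(n-m)/2}(1-t^m).
\]
A place $v\in\cV$ lies above some $q\in\Sigma$, and in $K_v$ we have
\[
\sigma_v/x=(1+t)^{(n-m)/2}(1-t^m)^{1/2}(1-t^n)^{-1/2}.
\]
The right side is $\equiv1$ modulo $v$ if $q$ is odd, and $\equiv1\pmod4$ if $q=2$. If $q=\infty$ then $t$ is real and the right side is positive. Hence $\sigma_v=s_q(x)$.

For $q\in\Sigma$ we have $\sum_{v\mid q}d_v\bigl|\log|t|_v\bigr|=\log M_q$. The two choices of $t$ give disjoint sets $\cV$, and the places belonging to neither contribute less than $5.6$ in total to these sums. Adding the estimates of Proposition~\ref{key}(ii) for the two choices gives $|S(x)|\le19h^{5/6}+5.6$. This proves the first claim for $h\ge10^6$, and for smaller $h$ it follows from $|S(x)|\le2h$.

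If $m=1$, Proposition~\ref{key}(i) shows in the same way that the $q$ of a given sign contribute at most $\frac32h+11$ to \eqref{mass}. This is the second claim.
\end{proof}

\subsection{Deduction of Theorems \ref{Th2} and \ref{Th3} and of the Corollary}
\begin{proof}[Proof of Theorem~\ref{Th2}]
By Lemma~\ref{odd} we may take $n$ odd. Choose $x$ as in \eqref{x} with $m=1$ and $x<0$. Let $Q_1$ be the product of the $M_q$ with $s_q(x)=1$. It does not involve $M_\infty$, so it is a unitary divisor of $Q$. By \eqref{mass}, $\log Q_1=h+\frac12S(x)$, and Lemma~\ref{balance} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Let the indices be $n_1<\dots<n_k$, and fix $q_0\in\Sigma$. Choose $x_i\in\Q$ with $x_i^2=U_{n_i}/(P^{n_i-n_1}U_{n_1})$ and $s_{q_0}(x_i)=1$. For $i<j$ the quotient $x_j/x_i$ satisfies \eqref{x} for the pair $(n_i,n_j)$. Thus
\begin{align*}
k^2\log M_{q_0}&\le\sum_{q\in\Sigma}\Bigl(\sum_is_q(x_i)\Bigr)^2\log M_q\\
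&=2kh+2\sum_{i<j}S(x_j/x_i)\ \le\ 2kh+20k^2h^{5/6}.
\end{align*}
For the two particular cases, use respectively $\max_q\log M_q\ge2h/(\omega+1)$ and $\log M_\infty\ge\ep h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
(i) Here $D>0$ and $|P|\le2|\al|$, so $\log|Q|\le(1-\ep/2)h+\log2$. By Theorem~\ref{Th2}, a solution would give $\ep h/2\le11h^{5/6}$. Then $\log|P|\le(22/\ep)^6+\log2$, contrary to hypothesis.

(ii) Here $Q=|\al|^2$ and $Q_1\in\{1,Q\}$. A solution would give $h\le\frac12h+11$, so $Q\le e^{44}<10^{20}$.

(iii) There are $\gg X^3$ sequences with $|\al|\le X$, and they satisfy $|P|\le2X$ and $|Q|\le X^2$. Fix a small $\ep>0$ and discard the $o(X^3)$ sequences with $|\al|\le X^{1-\ep}$. Suppose that $U_n=\Box$ with $n\ge2$, and let $m$ be the odd part of $n$.

If $m=1$, then \eqref{delta} shows that $P=U_2$ is $\pm\Box$ or $\pm2\,\Box$, which leaves $O(X^{1/2})$ values of $P$. If $m\ge3$, write $U_m=\delta\,\Box$ as in \eqref{delta}. Since $U_m\equiv P^{m-1}\pmod Q$, the number $\delta$ is a square modulo every odd prime factor of $Q$. For $\delta\neq1$ this leaves $o(X^2)$ values of $Q$.

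For $\delta=1$ and $X$ large, Theorem~\ref{Th2} gives a divisor of $Q$ in $(X^{1-2\ep},X^{1+\ep}]$. By Ford~\cite[Theorem 1(v)]{Fo}, the number of positive integers up to $X^2$ with such a divisor is $O(\ep^{0.08}X^2)$ for large $X$, with an absolute implied constant. Let $\ep\to0$.
\end{proof}

\section{The Pad\'e approximants}\label{pade}
From now on $\|F\|$ denotes the sum of the absolute values of the coefficients of a polynomial or power series $F$. In this section $n=2l+1$ with $l\ge1$.

\subsection{Construction}
For an integer $b\ge0$ put $a=l+b$, $k=a+b+1$ and $C=\binom{a+b}{b}$. Define
\[
B(T)=\sum_{i=0}^b\binom{a+\frac12}{i}\binom{b-\frac12}{b-i}(1-T)^i,\qquad p(T)=T^bB(1/T).
\]
Write $B(T)(1-T)^{-1/2}=\sum_{j\ge0}g_jT^j$, and let $A(T)=\sum_{j\le a}g_jT^j$. We write $A_b,B_b$ when $b$ needs to be shown.

\begin{lemma}\label{padelemma}
\begin{itemize}
\item[(i)] $\|B\|\le2^bC$, and $|B(u)|,|p(u)|\le C(1+|u|)^b$ for complex $u$.
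\item[(ii)] $4^bB\in\Z[T]$, and $4^jg_j\in\Z$ for all $j$.
\item[(iii)] $|g_j|\le2^bC$ for all $j$, and $|g_j|\le C$ for $j\ge b$. Moreover $g_j=0$ for $a<j<k$, and $g_k\ne0$.
\item[(iv)] $A_{b+1}B_b-A_bB_{b+1}$ is a non-zero constant multiple of $T^k$.
\end{itemize}
\end{lemma}

\begin{proof}
The products of binomial coefficients defining $B$ are positive, and their sum is $C$ by Vandermonde's identity. This gives (i), and also $|p(u)|\le C$ on $[0,1]$. The same identity shows that the coefficient of $T^j$ in $B$ is $(-1)^j\binom{a+1/2}{j}\binom{a+b-j}{b-j}$, which gives (ii).

The coefficient of $T^j$ in $(1-T)^{-1/2}$ is $\int_0^1u^j\,d\mu$, where $\mu$ is the probability measure $du/(\pi\sqrt{u(1-u)})$. So $|g_j|\le\|B\|$ for all $j$, and $g_j=\int_0^1u^{j-b}p(u)\,d\mu$ for $j\ge b$. This gives the bounds in (iii). By Leibniz's rule,
\[
u^{l+1/2}(1-u)^{-1/2}p(u)=\frac{(-1)^b}{b!}\,\frac{d^b}{du^b}\left(u^{a+1/2}(1-u)^{b-1/2}\right).
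\]
Integrating by parts $b$ times, we find that $\int_0^1u^{l+1+i}p(u)\,d\mu$ is zero for $0\le i<b$ and positive for $i=b$. This completes (iii).

The polynomial in (iv) has degree at most $k$. By (iii) its expansion at $0$ begins with $B_{b+1}(0)g_kT^k$, which is non-zero.
\end{proof}

Now let $t\neq0$ and $y$ satisfy
\begin{equation}\label{y}
y^2=1+t+\dots+t^{n-1},
\end{equation}
and put $\Lambda=4^a(yB(t)-A(t))$. We can choose $b$ with $2b\le l\le2b+3$ and $\Lambda\ne0$. Indeed, for $l\ge2$ one of the values $\lfloor l/2\rfloor-1$ and $\lfloor l/2\rfloor$ will do, by Lemma~\ref{padelemma}(iv). For $l=1$ take $b=0$; then $\Lambda=4(y-1-t/2)$, which is non-zero by \eqref{y}. With this choice,
\begin{equation}\label{sizes}
k\le n,\qquad 4b<k\le4b+4,\qquad a\le3b+3,\qquad 4a\le3k .
\end{equation}
For complex $|t|\le1/16$, and with $y$ given by the series $(1-t)^{-1/2}(1-t^n)^{1/2}$, we have $|y-(1-t)^{-1/2}|\le|t|^n$. Lemma~\ref{padelemma} then gives
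\begin{equation}\label{small}
|\Lambda|\le4^aC\left((1+|t|)^b|t|^n+\frac{|t|^k}{1-|t|}\right)\le3\cdot4^aC(1+|t|)^b|t|^k .
\end{equation}

\subsection{Proof of Proposition \ref{key}(i)}
Take $y=w/(1-t)$, which satisfies \eqref{y}. Put $c_v=k\,4^a2^{b+k}$ for $v\mid\infty$, $c_v=4^{b+1}$ for $v\mid2$, and $c_v=1$ otherwise. We claim that
\[
|\Lambda|_v\le c_v\max(1,|t|_v)^a\quad\text{for all }v,\qquad
|\Lambda|_v\le c_v|t|_v^{\,k}\quad\text{for }v\in\cV_+ .
\]
At a finite place the first bound follows from \eqref{y} and Lemma~\ref{padelemma}(ii). The second holds because, for $v\in\cV_+$, we have $\Lambda=4^a\sum_{j\ge k}g_j't^j$ with $4^jg'_j\in\Z$.

At an infinite place $|y|_v\le\sqrt n\max(1,|t|_v)^l$ and $\sqrt n\le a+1$. So the first bound holds with the constant $2(a+1)4^a2^bC$, and by \eqref{small} so does the second. This constant is at most $c_v$, since $a+1\le k$ and $C\le2^{k-1}$.

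The product formula now gives $kh_+\le a\,h(t)+\log(k\,8^k2^b)$. By \eqref{sizes},
\[
h_+\le\tfrac34h(t)+e^{-1}+\log8+\tfrac14\log2<\tfrac34h(t)+2.7 .
\]
Replacing $w$ by $-w$ gives the same bound for $h_-$. \qed

\subsection{Proof of Theorem \ref{Th1}}
Here $D>0$, so by Lemma~\ref{odd} it is enough to exclude $U_n=z^2$ with $z>0$ and $n=2l+1\ge3$. For odd $n$ the sign of $P$ does not affect $U_n$, so take $P>0$. Then $\al\ge P/2$ and $0<|\be|=|Q|/\al<1$. Hence $\al,\be$ are conjugate quadratic irrationals, and $\al>P-1\ge609\,Q^2$.

Take $t=\be/\al$ and $y=z/\al^l$, and put $\rho=|t|=|Q|/\al^2<10^{-5}$. The number
\[
\Gamma=\al^a\Lambda=4^a\left(z\,\al^bB(\be/\al)-\al^aA(\be/\al)\right)
\]
is a non-zero algebraic integer. Interchanging $\al$ and $\be$, we find its conjugate
\[
\Gamma'=4^a\al^a\Bigl(y\,p(t)-\sum_{j\le a}g_jt^{a-j}\Bigr).
\]
Since $a\ge2b$, Lemma~\ref{padelemma}(iii) gives $|g_j|\le2^{a-j}C$ for $j\le a$. Hence $|\Gamma'|\le3\cdot4^a\al^aC(1+\rho)^b$. Together with \eqref{small} this yields
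\[
1\le|\Gamma\Gamma'|\le9\cdot16^aC^2(1+\rho)^{2b}\,|Q|^k\al^{-2b-2}.
\]
By \eqref{sizes} we have $a\le3(b+1)$ and $k\le4(b+1)$, and
\[
C\le\binom{4b+3}{b}=\frac14\binom{4b+4}{b+1}\le\frac14\left(\frac{256}{27}\right)^{b+1}.
\]
Taking roots of order $2b+2$, we obtain $\al\le64\cdot\frac{256}{27}(1+\rho)Q^2<607\,Q^2$.

\vn
{\bf Conclusion.} This contradicts $\al>609\,Q^2$, and Theorem~\ref{Th1} is proved.

\section{Equal distribution of the signs on the curve \eqref{C}}\label{twovar}
\subsection{General description of the method}
It remains to prove Proposition~\ref{key}(ii). We construct a function that vanishes to high order on both branches of the square root at $t=0$, with a slightly higher order on the branch carrying more of the height. The product formula then forces its value at $(t,w)$ to be zero. When $n/m$ is moderate, the height of $t$ is too large for this to happen. When $n/m$ is large we treat $t^m$ and $t^n$ as independent variables. A derivative with respect to the first then costs only $m\,h(t)$, and this is what makes the estimate independent of $n$.

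In this section $h$ stands for $h(t)$. Suppose, for a contradiction, that $h_+-h_->9.5\,h^{5/6}$, and define $\eta$ by $h_+-h_-=4\eta h$. Then
\begin{equation}\label{eta}
0<\eta\le\tfrac14,\qquad \eta^6h>179 .
\end{equation}
Put
\[
N=\frac{4(m+n)}{\eta^2},\qquad Y=\frac Nm,\qquad \lambda=\frac{7Y}{\eta^2},\qquad \theta_\pm=(1-\eta^2)(1\pm\eta).
\]
Note that $128\le8/\eta^2\le Y\le N$ and $\theta_+\le1.18$. By \eqref{total},
\begin{equation}\label{gain}
\theta_+h_++\theta_-h_-=(1-\eta^2)(h_++h_-+4\eta^2h)\ge(1+2.75\,\eta^2)h-5.6 .
\end{equation}

To $j=(j_1,j_2)\in\Z_{\ge0}^2$, and to the monomial $X_1^{j_1}X_2^{j_2}$, we give the \emph{weight} $\wt j=mj_1+nj_2$. We write $\partial_j$ for the corresponding partial derivative divided by $j_1!\,j_2!$. Put $\tau=(t^m,t^n)$ and
\[
\xi=(1-X_1)^{1/2}(1-X_2)^{1/2}\in\Q[[X_1,X_2]].
\]
Then $\|\xi\|=4$, and the denominator of the coefficient of index $j$ divides $4^{j_1+j_2}$.

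There are two cases: Case I, in which $n\ge3m/\eta^2$, and Case II, in which $n<3m/\eta^2$. In Case I let $\cG=\Z_{\ge0}^2$. In Case II let $\cG$ consist of the $j\in\Z_{\ge0}^2$ with $j_1<n/\gcd(m,n)$; every weight then occurs exactly once in $\cG$.

\subsection{The auxiliary function}
\begin{lemma}\label{aux}
There are $A,B\in\Z[X_1,X_2]$, not both zero, whose exponents lie in $\cG$ and have weight at most $N$, such that $\|A\|+\|B\|\le\frac12e^\lambda$ and the series $F_\pm=A\pm B\xi$ have the following property. In Case I, $F_\pm$ has no term of weight less than $\theta_\pm N$. In Case II, $F_\pm(T^m,T^n)$ has no term of degree less than $\theta_\pm N$.
\end{lemma}

\begin{proof}
Let $\nu(y)$ count the elements of $\cG$ of weight at most $y$. There are $u=2\nu(N)$ unknown coefficients and at most $\nu(\theta_+N)+\nu(\theta_-N)$ linear equations. Comparing lattice points with unit squares gives
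\[
\cA(y)\le\nu(y)\le\cA(y+m+n),\qquad \cA(y)=\frac{y^2-\max(0,y-\ell)^2}{2mn},
\]
where $\ell=\infty$ in Case I and $\ell=\operatorname{lcm}(m,n)$ in Case II.

The function $\sqrt{\cA}$ is concave for $y\ge0$, and its logarithmic derivative at $N$ is $\kappa/N$ with $\frac12\le\kappa\le1$. For $s\ge0$ it follows that
\[
\cA(sN)\le(1-\kappa+\kappa s)^2\cA(N)\le(1-\kappa+\kappa s^2)\cA(N).
\]
Take $s_\pm=\theta_\pm+\eta^2/4$, so that $s_\pm N=\theta_\pm N+m+n$. Then
\[
s_+^2+s_-^2=2(1-\eta^2)(1-\eta^4)+\eta^2(1-\eta^2)+\eta^4/8\le2-\eta^2 .
\]
The number of equations is therefore at most $(2-\eta^2/2)\cA(N)\le(1-\eta^2/4)u$.

After multiplication by $4^{\lfloor1.18Y\rfloor}$, the equations have integer coefficients of absolute value at most $H=4^{1+1.18Y}$. Since $u\le2(Y+1)^2$ and $Y\ge128$, we have $\log(uH)\le1.73\,Y$. Siegel's lemma \cite[Lemma 2.9.1]{BG} says that $E<u$ such equations have a non-zero integer solution bounded by $(uH)^{E/(u-E)}$. Here the exponent is at most $4/\eta^2-1$. So
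\[
\|A\|+\|B\|\le(uH)^{4/\eta^2}\le e^{6.92\,Y/\eta^2}\le\tfrac12e^\lambda .\qedhere
\]
\end{proof}

\subsection{Non-vanishing}
Put $G=A^2-B^2(1-X_1)(1-X_2)$. Then $G\neq0$ and $\|G\|\le e^{2\lambda}$. The Mahler measure of a polynomial $f$ is at most $\|f\|$. Hence, if $\gamma\ne0$ is a zero of multiplicity $\mu$ of a non-zero $f\in\Z[T]$, then
\begin{equation}\label{mult}
\mu\,h(\gamma)\le\log\|f\| .
\end{equation}

\begin{lemma}\label{nonzero}
There is a $j$ with $\wt j\le1.4\,\eta^2N$ and $\partial_jG(\tau)\neq0$. In Case II we may take $j=(0,0)$.
\end{lemma}

\begin{proof}
In Case II the elements of $\cG$ have distinct weights, so $A(T^m,T^n)$ and $B(T^m,T^n)$ are not both zero. Also $(1-T^m)(1-T^n)$ has a simple zero, so it is not a square in $\Q(T)$. Hence $G(T^m,T^n)\neq0$. In this case $Y\le12.25/\eta^4$, and \eqref{eta} gives $2\lambda\le171.5/\eta^6<h$. By \eqref{mult}, $t$ is not a zero of $G(T^m,T^n)$.

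In Case I we use the Wronskian argument of Thue and Siegel. Let $(X_2-t^n)^J$ be the exact power of $X_2-t^n$ dividing $G$. Applying \eqref{mult} to a non-zero coefficient of $G$, viewed as a polynomial in $X_1$, gives
\begin{equation}\label{J}
nJ\le\frac{2\lambda}{h}\le\frac{Y}{\eta^4h}.
\end{equation}
The polynomial $g(X_1)=\partial_{(0,J)}G(X_1,t^n)$ is non-zero. Let $I$ be its order of vanishing at $t^m$. Then $\partial_{(I,J)}G(\tau)\ne0$, and we must bound $I$.

Write $G=\sum_iG_i(X_1)X_2^i$, and choose among the $G_i$ a basis $f_1,\dots,f_r$ of their span. Then
\[
r\le2N/n+2\le8.3/\eta^2,\qquad \deg f_i\le2Y+1 .
\]
The Wronskian $\Omega=\det\bigl(f_i^{(s)}/s!\bigr)$, with $1\le i\le r$ and $0\le s<r$, is a non-zero element of $\Z[X_1]$. It satisfies
\[
\log\|\Omega\|\le r\bigl(\log r+(2Y+1)\log2+2\lambda\bigr)\le r(2Y+2\lambda)\le118\,Y/\eta^4 .
\]
As $g$ is a non-zero linear combination of the $f_i$, the Wronskian vanishes at $t^m$ to order at least $I-r+1$. So \eqref{mult} gives $mI\le mr+118\,Y/(\eta^4h)$. In Case I we have $N\ge12m/\eta^4$, whence $mr\le0.7\,\eta^2N$. With \eqref{J} and \eqref{eta},
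\[
mI+nJ\le0.7\,\eta^2N+\frac{119\,N}{\eta^4h}\le1.4\,\eta^2N .\qedhere
\]
\end{proof}

\subsection{The product formula}
Let $W$ be the Taylor series at $\tau$, with coefficients in $K$, of the square root of $(1-X_1)(1-X_2)$ for which $W(\tau)=w$. Since $G=(A+BW)(A-BW)$, Lemma~\ref{nonzero} and Leibniz's rule provide a $j$ such that
\[
\Lambda=\bigl(4(1-t^m)\bigr)^{j_1}\bigl(4(1-t^n)\bigr)^{j_2}\,\partial_j(A+BW)(\tau)
\]
is a non-zero element of $K$. Here $j_1+j_2\le\wt j\le1.4\,\eta^2N\le N/10$, and $j=(0,0)$ in Case II. Put $c_v=16^Ne^\lambda$ for $v\mid\infty$, $c_v=16^N$ for $v\mid2$, and $c_v=1$ otherwise.

\vn
(i) Consider first an arbitrary place $v$. For every $i=(i_1,i_2)$,
\[
\bigl(4(1-t^m)\bigr)^{i_1}\bigl(4(1-t^n)\bigr)^{i_2}\,\partial_iW(\tau)=(-4)^{i_1+i_2}\binom{1/2}{i_1}\binom{1/2}{i_2}\,w ,
\]
which is an integer multiple of $w$. By Leibniz's rule, $\Lambda=A^*(\tau)+B^*(\tau)w$, where $A^*,B^*\in\Z[X_1,X_2]$ involve only monomials of weight at most $N$, and
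\[
\|A^*\|+\|B^*\|\le8^{j_1+j_2}\,2^Y(\|A\|+\|B\|)\le\tfrac12\,16^Ne^\lambda .
\]
Now bound $w$ by \eqref{C}, noting that $(m+n)/2=\eta^2N/8$. This gives
\begin{equation}\label{all}
|\Lambda|_v\le c_v\max(1,|t|_v)^{(1+\eta^2/8)N}.
\end{equation}

\vn
(ii) Now let $v\in\cV_\pm$. In a $v$-adic neighbourhood of $\tau$ we have $W=\pm\xi$, since these are square roots of the same function and take the same non-zero value at $\tau$. So $\partial_j(A+BW)(\tau)=\partial_jF_\pm(\tau)$. By Lemma~\ref{aux}, only the terms of $F_\pm$ of weight $k\ge\theta_\pm N$ need be counted.

Such a term contributes at most $|t|_v^{k-\wt j}$ if $v$ is finite and odd, and at most $4^k|t|_v^{k-\wt j}$ if $v\mid2$. If $v\mid\infty$, it contributes at most $2^k|t|_v^{k-\wt j}$ times the absolute value of its coefficient, and $\|F_\pm\|\le2e^\lambda$. The factor in front of $\partial_j$ in $\Lambda$ is at most $8^{N/10}$ at infinite places and at most $1$ at finite ones. Since $|t|_v\le1/16$ above $2$ and $\infty$, and $\theta_\pm\le1.18$, we obtain
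\begin{equation}\label{near}
|\Lambda|_v\le c_v\,|t|_v^{(\theta_\pm-1.4\eta^2)N}.
\end{equation}

\vn
Apply the product formula to $\Lambda$, using \eqref{near} on $\cV$ and \eqref{all} elsewhere, and divide by $N$. As $\lambda/N\le7/\eta^2$, the result is
\[
\theta_+h_++\theta_-h_-\le\left(1+\tfrac18\eta^2+1.4\,\eta^2\right)h+\frac7{\eta^2}+5.6 .
\]
Comparison with \eqref{gain} gives $1.225\,\eta^2h\le7/\eta^2+11.2$. Hence $\eta^4h<7$, which contradicts \eqref{eta}.

\vn
{\bf Conclusion.} We have $h_+-h_-\le9.5\,h^{5/6}$, and replacing $w$ by $-w$ bounds $h_--h_+$ in the same way. This proves Proposition~\ref{key}(ii), and completes the proofs of Theorems~\ref{Th2} and~\ref{Th3} and of Corollary~\ref{Cor}.

\end{document}
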